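\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\BB{\mathbb B}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CO{\mathcal O}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\too{\longrightarrow}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\step#1#2{\medskip Step #1. {\sl #2}\smallskip}

\begin{document}

\title{On the number of resonances of analytic Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real analytic Anosov vector field on a compact
$n$--dimensional manifold. The number $N(r)$ of its Pollicott--Ruelle
resonances of modulus at most $r$ is known to be $O(r^n)$. We prove that
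this bound is generically optimal: $X$ belongs to a finite dimensional
analytic family in which $\limsup N(r)/r^n>0$ outside a pluripolar set of
parameters. The same holds within the class of geodesic flows of
negatively curved analytic surfaces. Moreover, $X$ admits arbitrarily
small analytic time changes with $N(r)=r^{n-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction -- resonances of Anosov flows}

Let $M$ be a closed connected real analytic manifold of dimension
$n\geq3$. Let $X$ be an {\it analytic Anosov field} on $M$, i.e.~a nowhere
vanishing real analytic vector field whose flow $\phi_s$ preserves a
continuous splitting $TM=\RR X\oplus E^s\oplus E^u$ such that, for suitable
continuous Euclidean norms on $E^s$ and $E^u$,
\begin{equation}\label{adapted}
\|d\phi_s|_{E^s}\|\leq e^{-cs},\quad
\|d\phi_{-s}|_{E^u}\|\leq e^{-cs},\qquad s\geq0.
\end{equation}
Here and below $c$, $C$ stand for positive constants which may change from
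line to line. Put $d_s:=\dim E^s$, $d_u:=\dim E^u$, $d:=d_s+d_u=n-1$.
By an {\it analytic family} we mean Anosov fields $(X_t)_{t\in I}$, where
$I\subset\RR^\ell$ is a domain and $X_t(x)$ is real analytic in $(t,x)$.

For a primitive closed orbit $\gamma$ let $T_\gamma$ denote its period and
$P_\gamma$ its linearized Poincar\'e map. Given a real analytic function
$V:M\too\RR$, define
\begin{equation}\label{defF}
F(z,w):=\exp\Big(-\sum_\gamma\sum_{m=1}^\infty
\frac{\exp\big(-m(zT_\gamma+w\int_\gamma V)\big)}
{m\,|\det(1-P_\gamma^m)|}\Big),\quad \Re z\geq C(1+|w|).
\end{equation}
The function $f_X:=F(\cdot,0)$ is the {\it dynamical determinant} of $X$.
It extends to an entire function whose zeros, with multiplicities, are the
{\it Pollicott--Ruelle resonances} of $X$ (cf.~\cite{GLP}, \cite{DZ}).
Let $N_X(r)$ be the number of resonances of modulus at most $r$. We say
that $X$ is {\it of maximal type} if
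$$
\limsup_{r\to+\infty}N_X(r)/r^n>0,
$$
and that $X$ is {\it of exact order $n$} if
$$
\lim_{r\to+\infty}\log N_X(r)/\log r=n.
$$

\begin{remark}[Properties of determinants and closed orbits]\label{Rem1}

(a) (\cite{GBJ}; see also \cite{Rugh}, \cite{Fried}) For every $w$ the
function $F(\cdot,w)$ extends to an entire function. Moreover,
$\log|f_X(z)|\leq C(1+|z|^n)$. In particular, $N_X(r)=O(r^n)$.

(b) Put $B_X(r):=\log\max_{|z|\leq r}|f_X(z)|$. There exists an
$\eta\in(0,1)$ such that for large $r$
$$
N_X(r)\leq C\big(1+B_X(3r)\big),\qquad
B_X(r)\leq C\big(1+N_X(4r)\big)^{\eta}r^{n(1-\eta)}.
$$
Thus in both definitions above $N_X$ may be replaced by $B_X$.

Indeed, $\big|\log|f_X|\big|\leq1$ in a right half-plane, so the first
inequality follows from the Jensen formula. For the second one write
$f_X=be^g$ in $\{|z|<4r\}$, where $b$ is a finite Blaschke product of this
disc and $\Im g(r)=0$. By the maximum principle, $\Re g\leq Cr^n$. On the
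disc $\{|z-r|<r/2\}$ we have $\Re g\geq-1$, and the area mean of $\Re g$
over this disc is at most $1+CN_X(4r)$. The Borel--Carath\'eodory
inequality gives $|g|\leq C(1+N_X(4r))$ for $|z-r|\leq r/4$, and
$|g|\leq Cr^n$ for $|z|\leq3r$. It remains to apply the two constants
theorem to $g$.

(c) (The Bowen--Manning formula; \cite{Bowen}, \S\;5, see also \cite{PP},
Chapter 9; we apply it to each basic set.) There exist finitely many
suspension flows of subshifts of finite type $\Sigma_j$ under positive
H\"older roof functions, finite-to-one H\"older maps $\pi_j$ from these
suspensions into $M$ which commute with the flows, and signs
$\eps_j=\pm1$, with the following property. If $n_j(\gamma,m)$ denotes the
number of primitive closed orbits of the $j$--th suspension which cover
$\gamma$ exactly $m$ times, then
\begin{equation}\label{BM}
\sum_j\eps_jn_j(\gamma,1)=1,\qquad
\sum_j\eps_jn_j(\gamma,m)=0,\quad m\geq2.
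\end{equation}
\end{remark}

We are interested in the problem whether the bound $O(r^n)$ is attained by
typical flows. It is attained by the geodesic flow of a hyperbolic surface
(see \S\;3 and \cite{DFG}). On the other hand, for the suspension with roof
$1$ of a hyperbolic toral automorphism we have $f_X(z)=1-e^{-z}$, so $N_X$
grows linearly. The general lower bounds known to us concern strips and
are much weaker than $r^n$. They are sublinear for arbitrary Anosov flows
(\cite{JZ}, \cite{JT}) and of the size $r^{(n+1)/2}$ for contact flows
(\cite{FT}).

Pluripotential theory was first used to obtain generic lower bounds for
resonances by Christiansen \cite{Chr}, in potential scattering. Bandtlow
and Naud \cite{BN} applied it to expanding circle maps. J\'ez\'equel
\cite{Jez} proved that in a connected component of the space of analytic
Anosov diffeomorphisms the corresponding exponent is optimal either on a
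dense set or never, and that on the $2$--torus the first case occurs.
These papers start from explicit examples with many resonances. For a
general Anosov flow no such example is available, and we use a single
closed orbit in its place.

\section{Main results -- maximal growth}

A primitive closed orbit $\gamma$ is called a {\it Siegel orbit} if the
eigenvalues $\lambda_1,\dots,\lambda_d$ of $P_\gamma$ are distinct and
\begin{equation}\label{Siegel}
|\lambda^\nu-\lambda_i|\geq c|\nu|^{-C},\qquad
\nu\in\ZZ_+^d,\;|\nu|\geq2,\;i=1,\dots,d.
\end{equation}
Recall that a pluripolar subset of $\CC^\ell$ meets $\RR^\ell$ in a set of
Lebesgue measure zero, and that for $\ell=1$ it has Hausdorff dimension
zero.

\begin{theorem}\label{Thm1}
{\rm (a)} Let $X$ be an analytic Anosov field, let $\gamma$ be any
primitive closed orbit, and let $V\geq0$ be a real analytic function with
$V^{-1}(0)=\gamma$. Put
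$$
X_t:=(1+tV)^{-1}X,\qquad t>-1/\max V.
$$
Then $X_t$ is of exact order $n$ for almost every $t$. If $\gamma$ is a
Siegel orbit, then, in addition, $X_t$ is of maximal type for all $t$
outside a polar set.

{\rm (b)} Let $(X_t)_{t\in I}$ be an analytic family and let $t_0\in I$.
\begin{itemize}
\item If $X_{t_0}$ is of maximal type, then so is $X_t$ for all $t$ outside
a pluripolar set.
\item If $N_{X_{t_0}}(r)\geq cr^n$ for large $r$, then $X_t$ is of exact
order $n$ for almost every $t$.
\end{itemize}
\end{theorem}

We need a lemma on slices of holomorphic functions. Part (a) is a form of
the Hartogs lemma; the argument with negligible sets is the one used in
\cite{JP}, proof of Theorem 2.2. Parts (b) and (c) are variants of
Lelong's theorems on growth with parameters (cf.~\cite{LG}, Chapter 1).

\begin{lemma}\label{Lem1}
Let $U\subset\CC^\ell$ be a domain.

{\rm (a)} Let $g_1,g_2\in\CO(\CC\times U)$ and $|g_2(z_0,\cdot)|\geq1/2$.
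Assume that $g_1(\cdot,t)/g_2(\cdot,t)$ is entire for $t$ from a
non-pluripolar set. Then $g_1/g_2\in\CO(\CC\times U)$. If, for some $t$ and
$A\geq1$, we have $|g_i(z,t)|\leq e^A$ for $|z-z_0|\leq2r$, $i=1,2$, then
$\log|(g_1/g_2)(z,t)|\leq9A$ for $|z-z_0|\leq r$.

Now let $f\in\CO(\CC\times U)$ and put
$B(r,t):=\log\max_{|z|\leq r}|f(z,t)|$. Assume that
$B(r,t)\leq C(1+r^n)$ locally uniformly in $t$. Let $K\subset U$ be
compact.

{\rm (b)} If $\limsup_{r\to+\infty}r^{-n}\max_KB(r,\cdot)>0$, then
$\limsup_{r\to+\infty}r^{-n}B(r,t)>0$ for all $t$ outside a pluripolar set.

{\rm (c)} If $\max_KB(r,\cdot)\geq r^n/(\log r)^p$ for some $p>0$ and all
large $r$, then $\log B(r,t)/\log r\too n$ for almost every
$t\in U\cap\RR^\ell$.
\end{lemma}

\begin{proof}
We use the following fact. If $u_j$ are plurisubharmonic on a domain and
locally uniformly bounded from above, then $u:=\limsup u_j$ coincides with
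its upper regularization $u^\ast$ outside a pluripolar set (\cite{BT}).
Hence either $\{u=-\infty\}$ is pluripolar, or $u^\ast\equiv-\infty$. In
the second case $u_j\too-\infty$ locally uniformly by the Hartogs lemma.

(a) Write $g_1/g_2=\sum c_j(t)(z-z_0)^j$ near $\{z_0\}\times U$ and take
$u_j:=\frac1j\log|c_j|$. The second case occurs, so the series converges
locally uniformly on $\CC\times U$. The mean of $\log^+|g_1/g_2|$ over the
circle $|z-z_0|=2r$ is at most $2A+\log2$, and the estimate follows from
the Poisson inequality.

(b) Exhausting $U$, we may assume that the bound on $B$ is uniform. For
large $A$ the set $\{(z,t):B(|z|,t)<A\}$ is a complete Hartogs domain
$\{|z|<r_A(t)\}$, which is pseudoconvex over every ball in $U$. Moreover,
$r_A\geq cA^{1/n}$. Thus
$$
u_A:=\log\big(cA^{1/n}/r_A\big)\leq0
$$
is plurisubharmonic (or $\equiv-\infty$). By assumption, there are
$A_j\to+\infty$ with $\max_Ku_{A_j}\geq-C$. Consequently, for $t$ outside
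a pluripolar set we have $r_{A_j}(t)\leq C(t)A_j^{1/n}$ for infinitely many
$j$. Since $B(r_{A_j}(t),t)=A_j$ for these $j$, the assertion follows.

(c) Now $\max_Ku_A\geq-C\log\log A$ for all large $A$. Let
$Q\subset U\cap\RR^\ell$ be a small closed cube. Take a product
$D\subset\subset U$ of upper half-discs whose diameters contain the edges
of $Q$ in their interiors, and a closed ball $K'\subset D$. Applying the
Poisson inequality in each variable, and then the two constants theorem,
we get
$$
\int_Q|u_A|\leq C\,\big|\max_{K'}u_A\big|
\leq C\,\big|\max_Ku_A\big|\leq C\log\log A.
$$
Put $A_j:=\exp(j^2)$. Then $\sum_jj^{-2}|u_{A_j}|$ is integrable on $Q$.
Hence $j^{-2}\log r_{A_j}(t)\too1/n$ for almost every $t\in Q$. Since
$B(\cdot,t)$ is increasing and $(j+1)^2/j^2\too1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Steps 1 and 2 are a version of the construction of Rugh \cite{Rugh} and
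Fried \cite{Fried}. We give the details because we need to control the
constants.

\step1{Matrices associated with hyperbolic maps.}

Let $\BB$ be the product of the Euclidean unit balls of $\CC^{d_s}$ and
$\CC^{d_u}$. Let $e_\alpha(x)$, $e_\beta(y)$ be the monomials normalized in
$L^2$ of these balls. Note that
$|e_\alpha\otimes e_\beta|\leq C(1+|\alpha|+|\beta|)^d$ on $\BB$. Fix
$R>1$. For a holomorphic map $G=(G^s,G^u):R\BB\too R^{-1}\overline\BB$ and
a bounded $W\in\CO(R\BB)$, define an operator $L(G,W)$ on
$\ell^2(\ZZ_+^{d_s}\times\ZZ_+^{d_u})$ by the matrix
$$
L(G,W)_{(\alpha,\beta),(\alpha',\beta')}:=
\big\langle W\cdot(e_{\alpha'}\circ G^s)\,(e_\beta\circ G^u),\;
e_\alpha\otimes e_{\beta'}\big\rangle_{L^2(\BB)}.
$$
By homogeneity of the monomials and the Bessel inequality on $R\BB$,
\begin{equation}\label{decay}
|L(G,W)_{(\alpha,\beta),(\alpha',\beta')}|\leq
C\|W\|\,\theta^{|\alpha|+|\beta|+|\alpha'|+|\beta'|},\qquad
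\theta:=R^{-1/2},
\end{equation}
where $\|W\|$ is the supremum norm and $C=C(R,d)$. Let $L$ be a finite
block matrix with blocks of this form. Then its trace norm is at most
$C\max\|W\|$. If $\max\|W\|\leq e^A$, $A\geq1$, then its $i$--th singular
value is at most $C\exp(A-ci^{1/d})$. Hence, by the Weyl inequality,
\begin{equation}\label{detbound}
\log|\det(1-L)|\leq CA^{d+1}=CA^n.
\end{equation}

Take pairs $(G_i,W_i)$, $i\in\ZZ/m\ZZ$. Define
$\Gamma:(x_i,y_i)_i\longmapsto(\tilde x_i,\tilde y_i)_i$ on $(R\BB)^m$ by
$$
(\tilde x_{i+1},\tilde y_i):=G_i(x_i,y_{i+1}),
$$
and put $W:=\prod_iW_i(x_i,y_{i+1})$. Writing out both traces in the
monomial bases, we see that $L(G_1,W_1)\cdots L(G_m,W_m)$ has the same
trace as the operator $g\longmapsto W\cdot(g\circ\Gamma)$ on the Bergman
space of $\BB^m$. The map $\Gamma$ has a unique fixed point $\xi$, the
spectrum of $\Gamma'(\xi)$ lies in the open unit disc, and
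(cf.~\cite{Ruelle}, \cite{BJ})
\begin{equation}\label{trace}
\tr\big(L(G_1,W_1)\cdots L(G_m,W_m)\big)=W(\xi)/\det(1-\Gamma'(\xi)).
\end{equation}

\step2{We have $F=\prod_j\det(1-L_j)^{\eps_j}$, where $L_j=L_j(z,w)$ are
block matrices as in Step 1.}

Fix $j$ and drop it from the notation. Let $\sigma$ be the shift on
$\Sigma$ and let $\tau$ be the roof function. We regard $\Sigma$ as a
subset of its suspension, so that
$\phi_{\tau(\omega)}(\pi(\omega))=\pi(\sigma\omega)$. Put
$$
v(\omega):=\int_0^{\tau(\omega)}V(\phi_s(\pi(\omega)))\,ds.
$$
For a large $k$ consider the graph whose vertices are the admissible words
$\omega_{-k}\dots\omega_k$ and whose edges are the admissible words
$\omega_{-k}\dots\omega_{k+1}$. Its closed paths correspond to the periodic
points of $\sigma$. For every vertex $a$ and every edge $e$ choose
sequences $\omega^a$, $\omega^e$ in the corresponding cylinders, and put
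$p_a:=\pi(\omega^a)$. Take the cross-section
$\xi\longmapsto\exp_{p_a}(\iota_a\xi)$. Here $\exp$ comes from a fixed
analytic metric, and $\iota_a$ maps $\RR^{d_s}$ and $\RR^{d_u}$
isometrically onto $E^s_{p_a}$ and $E^u_{p_a}$ with the norms from
\eqref{adapted}.

If $e$ goes from $a$ to $b$, then $\phi_{\tau(\omega^e)}(p_a)$ is
exponentially close, in $k$, to $p_b$. Let $P_e$ be the corresponding
Poincar\'e map between the sections, $\tau_e$ the transition time, and
$v_e$ the integral of $V$ along the transition. By compactness, these are
holomorphic and uniformly bounded on a complex ball independent of $k$ and
$e$. As $k\to\infty$, $P_e(0)$ is exponentially small and
$P_e'(0)=\diag(A_e,B_e)+o(1)$, where $\|A_e\|,\|B_e^{-1}\|\leq q<1$ and $q$
does not depend on $k$.

Fix $R>1$ with $qR^2<1$ and rescale all sections by substituting
$\xi=k^{-2}(x,y)$. For large $k$ the relation $(x',y')=P_e(x,y)$ may be
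solved in the form
$$
(x',y)=G_e(x,y')=(A_ex,B_e^{-1}y')+o(1),\qquad
G_e:R\BB\too R^{-1}\BB.
$$
We regard $\tau_e$ and $v_e$ as functions of $(x,y')\in R\BB$. Then
\begin{equation}\label{osc}
\tau_e=\tau(\omega^e)+O(k^{-2}),\qquad v_e=v(\omega^e)+O(k^{-2}).
\end{equation}
Let $J_e:=\pm\det(\partial G_e^u/\partial y')$, with the sign which makes
it positive at real points, and let
$$
W_e:=J_e\exp(-z\tau_e-wv_e).
$$
Define $L$ to be the block matrix, indexed by the vertices, whose
$(a,b)$--block is $L(G_e,W_e)$ if there is an edge $e$ from $a$ to $b$, and
$0$ otherwise.

Let $e_1,\dots,e_m$ be a closed path. The corresponding closed orbit in
$M$ (possibly multiple) crosses the successive sections at points which
are $o(1)$ in the rescaled coordinates. These points form the fixed point
$\xi$ from \eqref{trace}. Let $P_i$ be the derivative of $P_{e_i}$ at the
$i$--th point. The components of $(1-\Gamma'(\xi))(u_1,\dots,u_m)$ which
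correspond to $(x_{i+1},y_i)$ are
$$
\begin{pmatrix}1&-\partial G^s_{e_i}/\partial y'\\
0&-\partial G^u_{e_i}/\partial y'\end{pmatrix}(u_{i+1}-P_iu_i).
$$
Moreover, $\det(1-\Gamma'(\xi))>0$, because $\Gamma'(\xi)$ is real and has
its spectrum in the unit disc. Hence
$$
\det(1-\Gamma'(\xi))=|\det(1-P_m\cdots P_1)|\prod_iJ_{e_i}.
$$
Thus the path contributes
$\exp(-zT-w\int V)/|\det(1-P_m\cdots P_1)|$ to $\tr L^m$, where $T$ and
$\int V$ refer to the above closed orbit. For large real $z$ we have
$\log\det(1-L)=-\sum_m\frac1m\tr L^m$. Now \eqref{BM} gives the required
formula for such $z$, and hence as an identity of meromorphic functions.

\step3{The function $F$ is entire on $\CC^2$,
$\log|F(z,w)|\leq C(1+|z|+|w|)^n$, and assertion {\rm (b)} is true.}

Write $F=g_1/g_2$, collecting the factors with $\eps_j=1$ and with
$\eps_j=-1$. By \eqref{detbound}, $\log|g_i|\leq C(1+|z|+|w|)^n$. Since
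$\Re\tau_e\geq c$, we have $|g_2(z_0,w)|\geq1/2$ for $|w|<r$ and
$z_0:=C(1+r)$. So the first two claims follow from Remark \ref{Rem1}(a)
and Lemma \ref{Lem1}(a).

Now let $(X_t)_{t\in I}$ be an analytic family and let $t_1\in I$. Carry
out Step 2 for $X_{t_1}$ and $V=0$, and keep the graphs and sections fixed.
The objects $G_e$, $J_e$, $\tau_e$ defined by $X_t$ are holomorphic in $t$
in a small complex ball $U_1$ centered at $t_1$. We still have
$G_e(R\BB)\subset R^{-1}\BB$ and $\Re\tau_e\geq c$.

By structural stability (cf.~\cite{KH}, Chapter 18), for real $t$ near
$t_1$ there is a homeomorphism close to the identity which maps the
oriented orbits of $X_{t_1}$ onto those of $X_t$. The image of the closed
orbit associated with a closed path crosses the same sections in the same
order at points of $\BB$. So it gives the fixed point in \eqref{trace} for
$X_t$, and \eqref{BM} remains valid. Therefore
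$f_{X_t}=\prod_j\det(1-L_j)^{\eps_j}$ for real $t\in U_1$, after shrinking
$U_1$.

The set $U_1\cap\RR^\ell$ is not pluripolar. By Lemma \ref{Lem1}(a), the
function $(z,t)\longmapsto f_{X_t}(z)$ extends holomorphically to
$\CC\times U_1$, with the bound $\exp(C(1+|z|^n))$. These extensions agree
on the intersections of the balls. They define an $f\in\CO(\CC\times U)$,
where $U\supset I$ is a domain. Assertion (b) follows from Remark
\ref{Rem1}(b) and Lemma \ref{Lem1}(b),(c) with $K=\{t_0\}$.

\step4{In the situation of {\rm (a)} we may arrange that
$\Re v_e\geq c_0/(3k)$ for every edge $e$, except for loops which cover
$\gamma$. The constant $c_0>0$ does not depend on $k$.}

Since $\pi$ is finite-to-one, $\pi^{-1}(\gamma)$ consists of finitely many
closed orbits. On each of them keep one point of $\Sigma$, and remove from
$\Sigma$ small cylinders around the other ones. The first return map to
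the remaining set has bounded return time. It is again a subshift of
finite type, with the same suspension. Thus we may assume that
$\Sigma\cap\pi^{-1}(\gamma)$ consists of constant sequences. We call their
symbols {\it distinguished}.

Put $\chi(\omega):=0$ if $\omega_0=\omega_1$ is a distinguished symbol, and
$\chi(\omega):=1$ otherwise. The continuous function $v\geq0$ vanishes only
on $\pi^{-1}(\gamma)$, so $v\geq c_0\chi$ for some $c_0>0$. We have
$$
\chi=\overline\chi+g\circ\sigma-g,\qquad
\overline\chi:=\frac1{2k+1}\sum_{i=-k}^k\chi\circ\sigma^i,
$$
where $g$ depends only on $\omega_{-k},\dots,\omega_k$. For an edge $e$
from $a$ to $b$ replace $v_e$ by $v_e-c_0(g(b)-g(a))$. This changes
neither the traces nor the determinants. By \eqref{osc}, we now have
$\Re v_e\geq c_0\overline\chi(\omega^e)-O(k^{-2})$. For large $k$ this is
at least $c_0/(3k)$, unless $e$ is a constant word in a distinguished
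symbol. We call such an edge a {\it distinguished loop}.

At the vertex of a distinguished loop we choose $\omega^a$ to be the
constant sequence. Order the eigenvalues of $P_\gamma$ so that
$|\lambda_i|<1$ for $i\leq d_s$, and put
\begin{gather*}
\mu=(\mu',\mu''):=(\lambda_1,\dots,\lambda_{d_s},
\lambda_{d_s+1}^{-1},\dots,\lambda_d^{-1}),\\
\zeta_\nu:=e^{-zT_\gamma}|\mu_{d_s+1}\cdots\mu_d|\,\mu^\nu,\qquad
\nu\in\ZZ_+^d.
\end{gather*}
If the loop $e$ covers $\gamma$ exactly $m$ times, then $G_e(0)=0$, the
matrix $G_e'(0)$ is block diagonal with eigenvalues $\mu_i^m$, and
\begin{equation}\label{loop}
W_e(0)=\zeta_0^m,\qquad v_e(0)=0,\qquad \|v_e\|=O(k^{-2}).
\end{equation}
By \eqref{trace}, $\det(1-L(G_e,W_e))=\prod_\nu(1-\zeta_\nu^m)$. Write
$L_j=L_j^0+L_j^1$, where the block diagonal matrix $L_j^0$ consists of the
distinguished loops. Then \eqref{BM} gives
\begin{equation}\label{local}
\prod_j\det(1-L_j^0)^{\eps_j}=\prod_\nu(1-\zeta_\nu).
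\end{equation}

If $\gamma$ is a Siegel orbit, we make one more modification. By the
Siegel theorem (cf.~\cite{Arn}, \S\;28), the Poincar\'e map $P$ of $\gamma$
is linear in suitable analytic coordinates, tangent to the original ones.
By \eqref{Siegel}, $|\lambda^\nu-1|\geq c|\nu|^{-C}$ for $\nu\neq0$. Hence
every analytic germ vanishing at $0$ has the form $u\circ P-u$ with $u$
analytic and $u(0)=0$. We apply this to the return time minus $T_\gamma$,
and to the integral of $V$ up to the first return.

At the vertices of distinguished loops we use the linearizing coordinates.
From $\tau_e$ and $v_e$ we subtract the corresponding expressions
$u_b\circ P_e-u_a$, where $u_a:=0$ at all other vertices. The finitely many
germs involved do not depend on $k$. So $\tau_e$ and $v_e$ change by
$O(k^{-2})$, the traces do not change, and all the above remains true. Now,
for every distinguished loop, $G_e$ is linear and $W_e$ is constant.

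\step5{Let $w$ and $h\leq w-1$ be large real numbers. There is a
$z\in[-h-1,-h]$ such that for every distinguished loop $e$ the operator
$L:=L(G_e,W_e)$ satisfies
\begin{equation}\label{res}
\|(1-L)^{-1}\|\leq\exp\big(C_0k^{-2}w+Ch\log w\big),
\end{equation}
where $C_0$ does not depend on $k$. If $\gamma$ is a Siegel orbit, then
$\|(1-L)^{-1}\|\leq e^{Ch}$.}

As $z$ runs over $[-h-1,-h]$, only $O(h^d)$ of the affine functions
$\log|\zeta_\nu|$ take values in $[-1,1]$. Hence we may choose $z$ so that
$\big|\log|\zeta_\nu|\big|\geq ch^{-d}$ for all $\nu$. Then
\begin{equation}\label{gap}
|1-\zeta_\nu^m|\geq ch^{-d}\max\{1,|\zeta_\nu|^m\},\qquad
\nu\in\ZZ_+^d,\;m\geq1.
\end{equation}

In the Siegel case $L$ preserves the finite dimensional blocks
$|\alpha|+|\beta|=i$. On such a block it is diagonalized by a matrix with
condition number at most $C^i$, and its eigenvalues are among the
$\zeta_\nu^m$. For $i>Ch$ the norm of the block is at most $1/2$. Thus
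\eqref{gap} gives the result.

In the general case write $G:=G_e$, $W:=W_e$. Unitary changes of $x$ and of
$y$ replace $L$ by a unitarily equivalent operator. So we may assume that
$G'(0)$ is upper triangular. Put
$$
S_\rho:=\diag(\rho^{d+1},\dots,\rho^{2d}),\quad
G_\rho:=S_\rho^{-1}\circ G\circ S_\rho,\quad W_\rho:=W\circ S_\rho,\quad
0<|\rho|\leq1.
$$
Then $G_\rho$ extends holomorphically to $\rho=0$, with
$G_0=\diag(\mu_i^m)$. For $|\rho|=1$ the map $S_\rho$ preserves $\BB$.
By the maximum principle and the Schwarz lemma,
$G_\rho(R\BB)\subset R^{-1}\overline\BB$ and $G_\rho=G_0+O(\rho)$. By
\eqref{loop} and the Schwarz lemma,
\begin{equation}\label{Wrho}
\|W_\rho\|\leq\exp\big(Ch+O(k^{-2})\,w\rho\big),\qquad 0<\rho\leq1.
\end{equation}
Put $L_\rho:=L(G_\rho,W_\rho)$. Entrywise,
$L_\rho=\Delta_\rho L\Delta_\rho^{-1}$, where
$\Delta_\rho:=\diag(\rho^{[\alpha]-[\beta]})$ and $[\alpha]$, $[\beta]$ are
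the degrees of $x^\alpha$, $y^\beta$ with respect to the weights
$d+1,\dots,2d$.

First we show that
\begin{equation}\label{small}
\|(1-L_\rho)^{-1}\|\leq e^{Ch},\qquad 0<\rho\leq w^{-3d-2}.
\end{equation}
Let $\Pi$ be the projection onto the indices with
$|\alpha|+|\beta|\leq H:=C_1h$, where $C_1$ will be chosen below. On $\BB$
we have
$$
W_\rho=\zeta_0^m(1+O(w\rho)),\qquad G_\rho(\xi)=G_0(\xi+O(\rho)).
$$
A monomial $e_{\alpha'}\otimes e_\beta$ of degree at most $2H$ has gradient
$O(H^{d+1})$ on $(1+1/H)\BB$. Since $\Pi$ has rank $O(H^d)$, we get
$$
\Pi L_\rho\Pi=\zeta_0^mD''(\Pi+E)D',\qquad E=\Pi E\Pi,\quad
\|E\|\leq Cw^{2d+1}\rho,
$$
where $D':=\diag((\mu')^{m\alpha})$ and $D'':=\diag((\mu'')^{m\beta})$.
Observe that $\zeta_0^mD'D''=\diag(\zeta_\nu^m)$ and $h^d\|E\|\leq C/w$.
By \eqref{gap} and the Neumann series, $1-\zeta_0^mD'D''(\Pi+E)$ has an
inverse of norm $O(h^d)$. The identity $(1-YZ)^{-1}=1+Y(1-ZY)^{-1}Z$, with
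$Z=D'$, now gives
$$
\|(1-\Pi L_\rho\Pi)^{-1}\|\leq C|\zeta_0|^mh^d.
$$
On the other hand, by \eqref{decay},
$\|L_\rho-\Pi L_\rho\Pi\|\leq C|\zeta_0|^m\theta^{H/2}$. We have
$|\zeta_0|\leq e^{(h+1)T_\gamma}$. So, if $C_1$ is large, the product of
the last two bounds tends to $0$ as $h\to+\infty$. This proves
\eqref{small}.

Next we pass from small $\rho$ to $\rho=1$. Fix $\kappa\in(0,1)$ with
$\kappa^{-2d}\theta<1$; it does not depend on $k$. By \eqref{decay}, the
matrices $L_\rho\Delta_\kappa^{-1}$ and $\Delta_\kappa L_\rho$ define
operators of norm at most $C\|W_\rho\|$. Put $Y_0:=Z_0:=1$ and
$$
Y_{i+1}:=Y_i\,(L_{\kappa^i}\Delta_\kappa^{-1}),\qquad
Z_{i+1}:=(\Delta_\kappa L_{\kappa^i})\,Z_i.
$$
Entrywise, $Y_i=L^i\Delta_{\kappa^i}^{-1}$ and $Z_i=\Delta_{\kappa^i}L^i$,
all sums being absolutely convergent. Hence
$$
L^{2i}=Y_iZ_i,\qquad L^{2i+1}=Y_iL_{\kappa^i}Z_i,\qquad
LY_i=Y_iL_{\kappa^i}.
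$$
Since $\sum_i\kappa^i<+\infty$, \eqref{Wrho} implies that
$\|Y_i\|,\|Z_i\|\leq\exp(Cih+O(k^{-2})w)$. Take $p=O(\log w)$ with
$\kappa^p\leq w^{-3d-2}$. Then
$$
(1-L)\Big(\sum_{i=0}^{2p-1}L^i+Y_p(1-L_{\kappa^p})^{-1}Z_p\Big)=1.
$$
As $L$ is compact, this identity and \eqref{small} prove \eqref{res}.

\step6{Assertion {\rm (a)} is true.}

Fix $k$ so large that, in addition, $C_0k^{-2}\leq c_0/(6k)$. By Step 4,
the trace norm of $L_j^1$ is at most $\exp(Ch-c_0w/(3k))$. Put
$h:=\eps w$ in the Siegel case and $h:=\eps w/\log w$ in the general case,
and take $z$ from Step 5. If $\eps>0$ is small, then the trace norm of
$(1-L_j^0)^{-1}L_j^1$ tends to $0$ as $w\to+\infty$. By Step 2 and
\eqref{local},
$$
F(z,w)=(1+o(1))\prod_\nu(1-\zeta_\nu).
$$
There are at least $ch^d$ indices $\nu$ with $\log|\zeta_\nu|\geq ch$. The
factors with $|\nu|>Ch$ have product $1+o(1)$. So \eqref{gap} yields
$$
\log|F(z,w)|\geq ch^{d+1}-Ch^d\log h\geq ch^n.
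$$

Put $f(z,t):=F(z,tz)$. By Step 3, $f$ satisfies the growth assumption of
Lemma \ref{Lem1} with $U=\CC$. Take $w=r$ above and apply the maximum
principle in the bidisc of radius $r$. We obtain
$$
\max_{|t|=1}B(r,t)\geq cr^n/(\log r)^n,\qquad r\gg1,
$$
and in the Siegel case the same holds without the logarithm.

The fields $X_t=(1+tV)^{-1}X$ are time changes of $X$, so they are Anosov
and form an analytic family. They have the same closed orbits $\gamma'$ and
the same Poincar\'e maps as $X$, with periods
$T_{\gamma'}+t\int_{\gamma'}V$. Thus $f_{X_t}=f(\cdot,t)$ for small real
$t$ by \eqref{defF}. By the analytic dependence on $t$ proved in Step 3,
this holds for all $t>-1/\max V$. It remains to apply Lemma
\ref{Lem1}(b),(c) with $K=\{|t|=1\}$, and Remark \ref{Rem1}(b).
\end{proof}

\begin{remark}
The exceptional sets in Theorem \ref{Thm1} cannot be omitted, since the
suspension of a toral automorphism belongs to families as in Theorem
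\ref{Thm1}(a) and Corollary \ref{Cor1} below. We do not know whether
$\liminf N_{X_t}(r)/r^n>0$ for almost every $t$. Neither do we know whether
the Siegel condition is needed for the last statement of Theorem
\ref{Thm1}(a).
\end{remark}

\section{Applications -- generic flows and geodesic flows}

A closed orbit $\gamma$ is a compact analytic submanifold of $M$. By the
Cartan theorems, its ideal sheaf is generated by finitely many global real
analytic functions $g_i$. So $V:=\sum_ig_i^2$ is as required in Theorem
\ref{Thm1}(a). In particular, every analytic Anosov field has arbitrarily
small analytic time changes of exact order $n$. If $X$ preserves a volume
form $\varOmega$, then these time changes preserve the forms
$(1+tV)\varOmega$.

\begin{corollary}\label{Cor1}
For every analytic Anosov field $X$ there exist analytic vector fields
$Y_1,\dots,Y_p$ and an analytic function $V$ such that the fields
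$$
X_{s,t}:=(1+tV)^{-1}(X+s_1Y_1+\dots+s_pY_p),
$$
with $(s,t)$ in a neighborhood of $0\in\RR^{p+1}$, have the following
properties:
\begin{itemize}
\item $X_{s,t}$ is of maximal type for all $(s,t)$ outside a pluripolar
set,
\item for almost every $s$, the field $X_{s,t}$ is of exact order $n$ for
almost every $t$.
\end{itemize}
In particular, $X$ is a limit, uniformly in a complex neighborhood of $M$,
of Anosov fields which are both of maximal type and of exact order $n$.
\end{corollary}

\begin{proof}
Fix a closed orbit $\gamma$ and let $g_i$, $V$ be as above. If the $Y_i$
vanish on $\gamma$, then $\gamma$ is a closed orbit of $X_{s,0}$. Let
$P(s)\in GL(d,\RR)$ be its linearized Poincar\'e map. There are smooth
fields $Y_i$, supported in a flow box and linear in the transversal
variables near $\gamma$, for which $s\longmapsto P(s)$ is a submersion at
$0$. This condition is $C^1$--open among fields vanishing on $\gamma$.
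Writing $Y_i=\sum_jg_jZ_{ij}$ and approximating the smooth fields $Z_{ij}$
by analytic ones, we may take the $Y_i$ analytic.

Almost every real matrix has distinct eigenvalues satisfying
\eqref{Siegel}. Indeed, form the vector of the numbers $\log|\lambda_i|$,
taking one entry for each real eigenvalue and one for each conjugate pair.
For almost every matrix this vector is Diophantine. For $|\nu|\geq2$ the
number $\log|\lambda^\nu/\lambda_i|$ is an integer combination of its
entries, with coefficients of sum $|\nu|-1\neq0$. Hence it has modulus at
least $c|\nu|^{-C}$.

Thus $\gamma$ is a Siegel orbit of $X_{s,0}$ for almost every small $s$.
Theorem \ref{Thm1}(a) gives the second property and shows that the family
contains a field of maximal type. The first property follows from Theorem
\ref{Thm1}(b).
\end{proof}

The perturbations in Corollary \ref{Cor1} do not preserve the class of
geodesic flows. For surfaces one can stay inside this class; here $n=3$.

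\begin{theorem}\label{Thm2}
Let $g$ be a real analytic metric of negative curvature on a closed
orientable surface. Write $g=e^{2u}g_0$, where $g_0$ has curvature $-1$,
and put $g_t:=e^{2tu}g_0$. Then the geodesic flow of $g_t$ is of maximal
type for all $t\in[0,1]$ outside a polar set, and it is of exact order $3$
for almost every $t\in[0,1]$. In particular, metrics with both properties
are dense among the negatively curved analytic metrics of every conformal
class.
\end{theorem}

\begin{proof}
The function $u$ is analytic by elliptic regularity. The curvature of $g_t$
equals $e^{-2tu}(-1-t\Delta_{g_0}u)$. It is negative for $t=0$ and $t=1$,
and hence on an open interval $I\supset[0,1]$. Identifying the unit tangent
bundles by rescaling, we get an analytic family $(X_t)_{t\in I}$.

For $t=0$ we have
$|\det(1-P_\gamma^m)|^{-1}=\sum_{j\geq1}je^{-jmT_\gamma}$. Therefore
$$
f_{X_0}(z)=\prod_{j=1}^\infty Z(z+j),
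$$
where $Z$ is the Selberg zeta function of $g_0$ and the product converges
locally uniformly. The function $Z$ is entire, and for large $r$ it has at
least $cr^2$ zeros on the segment $[\frac12-ir,\frac12+ir]$
(cf.~\cite{Hej}, Chapter 2). Consequently, $N_{X_0}(r)\geq cr^3$ for large
$r$, and Theorem \ref{Thm1}(b) applies.
\end{proof}

\end{document}
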